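\documentclass{amsart}
\usepackage{amssymb,amsmath,times,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\meet}{\land}
\newcommand{\join}{\lor}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator{\cl}{cl}

\title[Configuration-Unique Lattice Path Matroids]{A Short Proof of the
  Characterization of Configuration-Unique Lattice Path Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The configuration of a matroid is its unlabeled lattice of cyclic
  flats, decorated with their sizes and ranks.  Bonin and de Mier
  introduced an operation, bumping, that changes the isomorphism type
  of a matroid but not its configuration.  They proved that three
  properties of a lattice path matroid are equivalent: admitting no
  bumping, being determined by its configuration, and being a
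  fundamental transversal matroid.  We give a short proof of this
  theorem in which one basis-exchange argument replaces the
  classification of connected flats, the duality arguments, and the
  comparison with rook matroids.  We also justify bumping directly
  from the rank axioms, and we obtain the number of connected
  fundamental lattice path matroids from a single geometric series.
\end{abstract}

\maketitle

\section{Introduction}

A matroid on a given set is determined by its cyclic flats and their
ranks.  If we forget which elements the cyclic flats contain, and keep
only their sizes, their ranks, and the inclusions among them, then
what is left is the configuration.  This still determines the Tutte
polynomial, by a theorem of Eberhardt \cite{config}, and the
$\mathcal{G}$-invariant, by a theorem of Bonin and Kung
\cite{catdata}.  A matroid that its configuration determines up to
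isomorphism is called \emph{configuration unique}.

Bonin and de Mier \cite{bump} found a construction, \emph{bumping},
that turns a suitable matroid into a non-isomorphic one with the same
configuration \cite[Theorem 3.1]{bump}.  They then established a
dichotomy for lattice path matroids: those that are fundamental
transversal matroids are configuration unique, and bumping applies to
all the others.  The first case occurs exactly when all pairs of
cyclic flats are modular, and exactly when the diagram has no mixed
pair of corners \cite[Theorems 4.3 and 4.5, Corollary 4.8]{bump}.
Their proof uses the classification of the connected flats of a
lattice path matroid from \cite{lpm2}, rank computations in the path
presentation, and several passages to the dual.  To show that a
matroid without mixed pairs is fundamental, they first prove that it
has the same configuration as one of the rook matroids of
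Alexandersson and Jal \cite{rook}.

We prove the whole dichotomy without these tools.  Our starting point
is Lemma \ref{lem:corner}: if a basis contains a basis of a cyclic
flat $F$, then its lattice path visits a corner of the diagram
wherever membership in $F$ changes.  Thus, a path through all the
corners shows that the matroid is fundamental, while two corners that
lie on no common path supply the non-modular pairs that bumping needs.
Section \ref{sec:construction} treats bumping, without appealing to
the cyclic flat axioms of \cite{sims,cycflats}.  The main result is
Theorem \ref{thm:main}.  In Section \ref{sec:counting}, we shorten the
enumeration which shows that configuration-unique lattice path
matroids are rare.

Several of our ideas have precedents.  Delucchi and Dlugosch
\cite{bergman} described, in terms of paths through corners, the bases
that meet certain connected flats in a basis.  Lemma \ref{lem:corner}
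runs in the other direction: it starts with an arbitrary cyclic flat
and produces the corners.  The path through all the corners is close
in spirit to the spine path that is used in \cite{rook} to build an
isomorphism with the rook matroid.  From \cite{bump} we keep the ideas
of choosing a closest mixed pair and of tracking the sizes of
intersections of cyclic flats.

\section{Background}\label{sec:background}

Our notation follows Oxley \cite{oxley}, and all matroids are finite.
We write $[a,b]$ for $\{a,a+1,\ldots,b\}$ and $[n]$ for $[1,n]$.

\subsection{Cyclic flats, configurations, and modular pairs}

A set $F$ is a \emph{cyclic flat} of $M$ if it is both a flat and a
union of circuits, that is, if $M/F$ has no loops and $M|F$ has no
coloops.  These sets form a lattice $\Z(M)$ in which
$F\join G=\cl(F\cup G)$, and $F\meet G$ is obtained from $F\cap G$ by
removing the coloops of $M|(F\cap G)$.  Matroids $M$ and $N$
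\emph{have the same configuration} if $|E(M)|=|E(N)|$ and some lattice
isomorphism $\Z(M)\to\Z(N)$ preserves size and rank.

Let $\delta_M(X,Y)=r(X)+r(Y)-r(X\cup Y)-r(X\cap Y)$.  This integer is
nonnegative, and the pair $(X,Y)$ is \emph{modular} when it is zero.
For $F,G\in\Z(M)$, the descriptions of join and meet give
\begin{equation}\label{eq:defect}
  \delta_M(F,G)+|F\cap G|-|F\meet G|
  = r(F)+r(G)-r(F\join G)-r(F\meet G).
\end{equation}

We call a basis $B$ \emph{tight on} $X$ if $|B\cap X|=r(X)$.  The
bases that are tight on $X$ are the bases of $(M|X)\oplus(M/X)$.  The
two lemmas in this section are well known; we prove them for
completeness.

\begin{lemma}\label{lem:modular}
  The pair $(X,Y)$ is modular if and only if some basis is tight on
  both $X$ and $Y$.
\end{lemma}

\begin{proof}
  If $B$ is tight on both sets, then
  $$r(X)+r(Y)=|B\cap(X\cup Y)|+|B\cap X\cap Y|\leq r(X\cup Y)+r(X\cap Y).$$
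  Conversely, extend a basis of $X\cap Y$ to a basis of $X$ and to a
  basis of $Y$.  Their union spans $X\cup Y$ and has
  $r(X)+r(Y)-r(X\cap Y)$ elements.  If $(X,Y)$ is modular, this union
  is therefore independent, and any basis that contains it will do.
\end{proof}

\subsection{Fundamental transversal matroids}

A matroid is a \emph{fundamental transversal matroid} if its
independent sets are the partial transversals of a set system in which
every set has an element that lies in no other set.  Using such
elements as indices, we can write the system as $(A_b:b\in B)$ with
$A_b\cap B=\{b\}$.  See \cite{chartrans} for more on these matroids.

\begin{lemma}\label{lem:fund}
  A matroid is a fundamental transversal matroid if and only if some
  basis is tight on every cyclic flat.
\end{lemma}

\begin{proof}
  For a system $(A_b:b\in B)$, let
  $s(X)=\{b\in B:A_b\cap X\ne\emptyset\}$.  Hall's theorem says that
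  $X$ is a partial transversal if and only if $|Y|\leq|s(Y)|$ for all
  $Y\subseteq X$.

  If $M$ arises from a system as above, then $B$ is a basis.  For a
  circuit $C$, we have $r(C\cup s(C))\leq|s(C)|\leq |C|-1=r(C)$, so
  $C$ and $s(C)$ have the same closure.  Thus, each cyclic flat is the
  closure of a subset of $B$, and so $B$ is tight on it.

  Conversely, let $B$ be tight on every cyclic flat, and set
  $A_b=E(M)-\cl(B-b)$.  Then $A_b\cap B=\{b\}$, and $s(X)$ is the
  least subset of $B$ whose closure contains $X$.  Hence
  $|X|\leq|s(X)|$ when $X$ is independent, while
  $|s(C)|\leq|B\cap\cl(C)|<|C|$ when $C$ is a circuit.  So the
  independent sets are exactly the partial transversals.
\end{proof}

\subsection{Lattice path matroids}

Lattice paths go from $(0,0)$ to $(m,r)$ in $n=m+r$ unit steps, each
north or east.  We write $R_t$ for the point that a path $R$ reaches
after $t$ steps.  If the path $P$ never goes above the path $Q$, then
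the region that they bound is a \emph{diagram}.  The bases of the
\emph{lattice path matroid} $M[P,Q]$ on $[n]$ are the paths in the
diagram, where a path is identified with the set of positions of its
north steps \cite[Theorem 3.3]{lpm}.  So, for a basis $B$, the point
$B_t$ has height $|B\cap[t]|$.  The common points of $P$ and $Q$ cut
the diagram into the diagrams of the connected components of $M[P,Q]$
\cite[Theorem 3.6]{lpm}.  In particular, the loops and coloops
correspond to the unit segments that $P$ and $Q$ share.

An \emph{upper corner} is a point $Q_a$ at which $Q$ turns from east
to north.  A \emph{lower corner} is a point $P_c$ at which $P$ turns
from north to east.  Rotating the diagram by $180^\circ$ reverses the
order on $[n]$ and interchanges the two types of corner.  We order
points componentwise, so the points of any path form a chain.  An
upper corner and a lower corner form a \emph{mixed pair} if they are
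incomparable.

We will use the following observation.
\begin{itemize}
\item[($*$)] If $Q_a$ and $P_c$ are incomparable and $t$ is weakly
  between $a$ and $c$, then $Q_t$ and $P_c$ are incomparable, as are
  $Q_a$ and $P_t$.
\end{itemize}
For instance, if $a\leq t\leq c$ and $Q_t$ is comparable to $P_c$,
then $Q_a\leq Q_t\leq P_c$; the other cases follow from transitivity
in the same way.  In particular, $P_t\ne Q_t$ for all such $t$, so the
mixed pairs of a diagram are just those of its components.

\section{A construction that preserves the configuration}
\label{sec:construction}

Let $\Z_e$ be the set of cyclic flats of $M$ that contain $e$.  We say
that $x$ \emph{can bump} $y$ if $\Z_x-\Z_y$ and $\Z_y-\Z_x$ are
nonempty and no member of the first forms a modular pair with a member
of the second.  For example, in the rank-$3$ matroid that consists of
the disjoint lines $\{1,2,3\}$ and $\{4,5,6\}$, the element $3$ can
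bump $4$, and the construction below replaces the second line by
$\{3,5,6\}$.

The next result is \cite[Theorem 3.1]{bump}.  The intersection count
in the proof comes from there.  Defining a rank function as a minimum
over a lattice of sets is a standard device; see \cite{sims,csirmaz}.

\begin{thm}\label{thm:bump}
  Assume that $x$ can bump $y$ in $M$.  For $F\in\Z(M)$, let
  $F'=(F-y)\cup x$ if $F\in\Z_y-\Z_x$, and let $F'=F$ otherwise.  The
  sets $F'$, with ranks $r_M(F)$, are the cyclic flats of a matroid
  $M'$ on $E(M)$.  This matroid has the same configuration as $M$ and
  is not isomorphic to $M$.  Interchanging $x$ and $y$ in the
  construction yields a matroid isomorphic to $M'$.
\end{thm}

\begin{proof}
  Call a pair of cyclic flats \emph{split} if one is in $\Z_x-\Z_y$
  and the other is in $\Z_y-\Z_x$.  We have $|F'|=|F|$ and
  \begin{equation}\label{eq:split}
    |F'\cap G'|-|F\cap G|=|F-G|-|F'-G'|=
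    \begin{cases}
      1, & \text{if $(F,G)$ is split,}\\
      0, & \text{otherwise.}
    \end{cases}
  \end{equation}
  A circuit cannot have exactly one element outside a flat, so
  $|F-G|\geq2$ for split pairs.  Thus, $F\subseteq G$ if and only if
  $F'\subseteq G'$.

  For $S\subseteq E(M)$, set $\rho_F(S)=r(F)+|S-F'|$ and
  $\rho(S)=\min\{\rho_F(S):F\in\Z(M)\}$.  Then $\rho(\emptyset)=0$,
  and adding an element to $S$ raises $\rho$ by $0$ or $1$.  Counting
  element by element gives
  $$|(S\cup T)-(F\join G)'|+|(S\cap T)-(F\meet G)'|
  \leq|S-F'|+|T-G'|+|(F'\cap G')-(F\meet G)'|.$$ Split pairs are not
  modular, so by Equations (\ref{eq:defect}) and (\ref{eq:split}), the
  last term is at most $r(F)+r(G)-r(F\join G)-r(F\meet G)$.  Hence
  $$\rho_{F\join G}(S\cup T)+\rho_{F\meet G}(S\cap T)\leq
  \rho_F(S)+\rho_G(T).$$ So $\rho$ is submodular, and therefore is the
  rank function of a matroid $M'$.

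  For distinct $F,G\in\Z(M)$, consider
  $r(G)+|F-G|\geq r(F\cup G)\geq r(F)$.  The first inequality is
  strict if $F\not\subseteq G$, since $F$ is cyclic.  The second is
  strict if $G\not\subseteq F$, since $F$ is a flat.  So at least one
  is strict, and both are for a split pair.  Equation (\ref{eq:split})
  now gives $\rho_G(F')>r(F)=\rho_F(F')$.  It follows that
  $\rho(F')=r(F)$, that adding any element to $F'$ raises $\rho$, and
  that removing one does not lower it.  Thus, $F'\in\Z(M')$.
  Conversely, let $S\in\Z(M')$ and choose $F$ with
  $\rho(S)=\rho_F(S)$.  An element of $S-F'$ would be a coloop of
  $M'|S$, and an element of $F'-S$ would be in $\cl_{M'}(S)$, so
  $S=F'$.

  Thus, $M$ and $M'$ have the same configuration.  They are not
  isomorphic since a split pair exists, so the sum of $|F\cap G|$ over
  all pairs of cyclic flats is larger for $M'$.  The transposition of
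  $x$ and $y$ is the isomorphism that the last assertion calls for.
\end{proof}

\section{The application to lattice path matroids}\label{sec:lpm}

We begin with the exchange argument on which this section rests.

\begin{lemma}\label{lem:corner}
  Let $F$ be a cyclic flat of $M=M[P,Q]$, let $B$ be a basis that is
  tight on $F$, and let $t\in[n-1]$.
  \begin{enumerate}
  \item If $t\in F$ and $t+1\notin F$, then $Q_t$ is an upper corner
    and $B$ passes through it.
  \item If $t\notin F$ and $t+1\in F$, then $P_t$ is a lower corner
    and $B$ passes through it.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By rotation, it is enough to prove (1).  If $t\in B$, exchange it
  for another element of $F$, which is possible since $M|F$ has no
  coloops.  If $t+1\notin B$, bring it in for another element outside
  $F$, which is possible since $M/F$ has no loops.  We obtain a basis
  $C$ that is tight on $F$, with $t\notin C$ and $t+1\in C$.  Neither
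  exchange increases the number of elements in $[t]$, so
  $|C\cap[t]|\leq|B\cap[t]|$.

  The set $(C-\{t+1\})\cup\{t\}$ has $r(F)+1$ elements in $F$, so its
  path leaves the diagram.  That path differs from $C$ only in that
  its point after $t$ steps is one unit higher.  Hence $C_t=Q_t$.
  Since $C$ turns from east to north at this point and never goes
  above $Q$, the path $Q$ makes the same turn.  Finally, $B_t$ is at
  least as high as $C_t$, so $B_t=Q_t$.
\end{proof}

A \emph{run} of $F$ is a maximal nonempty interval contained in $F$.
By Lemma \ref{lem:corner}, if $[c+1,a]$ is a run of a cyclic flat $F$,
then each of $P_c$ and $Q_a$ is a corner or an endpoint of the
diagram, and every basis that is tight on $F$ passes through both.
Note that all paths through these two points have the same number of
north steps in $[c+1,a]$.

\begin{lemma}\label{lem:runs}
  Assume that $M=M[P,Q]$ has no loops and no coloops.
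  \begin{enumerate}
  \item If $Q_a$ is an upper corner, then $[a]\in\Z(M)$.  If $P_c$ is
    a lower corner, then $[c+1,n]\in\Z(M)$.
  \item If $[c+1,a]$ is a run of a cyclic flat $F$, then $[a]$,
    $[c+1,n]$, and $[c+1,a]$ are cyclic flats.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (1), by rotation we need only treat $Q_a$.  The bases that are
  tight on $[a]$ are those that pass through $Q_a$.  The lowest of
  them, $L$, follows $P$ to the vertical line through $Q_a$, goes
  north to $Q_a$, goes east until it meets $P$, and then follows $P$.
  Since $Q$ shares no segment with $P$ and turns from east to north at
  $Q_a$, it shares no segment with $L$.  So
  $(M|[a])\oplus(M/[a])=M[L,Q]$ has no loops and no coloops, and
  therefore $[a]\in\Z(M)$.

  In (2), the first two sets are cyclic flats by Lemma
  \ref{lem:corner} and part (1), together with $[n]\in\Z(M)$.  As
  noted above, all bases of $M|F$ meet $[c+1,a]$ in the same number of
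  elements, so this run is a separator of $M|F$.  Since $M|F$ has no
  loops and no coloops, the run is a cyclic flat of $M|F$, and hence
  of $M$.
\end{proof}

We can now prove the theorem of Bonin and de Mier.

\begin{thm}\label{thm:main}
  For any lattice path matroid $M=M[P,Q]$, these five conditions are
  equivalent:
  \begin{enumerate}
  \item $M$ is a fundamental transversal matroid,
  \item all pairs of cyclic flats of $M$ are modular,
  \item $M$ is configuration unique,
  \item no element of $M$ can bump another, and
  \item the diagram has no mixed pair.
  \end{enumerate}
\end{thm}

\begin{proof}
  Loops lie in all cyclic flats, coloops lie in none, and the
  configuration gives the number of each.  So deleting them, that is,
  removing the segments that $P$ and $Q$ share, affects none of the
  conditions.  We therefore assume that there are none.

  Lemmas \ref{lem:fund} and \ref{lem:modular} show that (1) implies
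  (2), and Theorem \ref{thm:bump} shows that (3) implies (4).

  \emph{(2) implies (3).}  Let $N$ have the same configuration as $M$,
  via the isomorphism $F\mapsto F'$ from $\Z(M)$ to $\Z(N)$.  Let $A$
  range over the cyclic flats of $M$ of the form $[a]$, and $D$ over
  those of the form $[c+1,n]$.  Since $\delta_M(A,D)=0$, comparing
  Equation (\ref{eq:defect}) in $M$ and in $N$ gives
  $$|A'\cap D'|\leq|A\cap D|=\max(0,|A'|+|D'|-n).$$
  So $A'$ and $D'$ are disjoint or cover $E(N)$; that is, one of $A'$
  and $E(N)-D'$ contains the other.  Thus, all the sets $A'$ and
  $E(N)-D'$ together form a chain.  Relabel $E(N)$ as $[n]$ so that
  each set in this chain is an initial interval.  Since sizes are
  preserved, we now have $A'=A$ and $D'=D$ for all $A$ and $D$.

  Let $I$ be a run of a cyclic flat $F$.  By Lemma \ref{lem:runs}, $I$
  is a cyclic flat of the form $A\cap D$, so
  $I'\subseteq A'\cap D'=I$, and comparing sizes gives $I'=I$.  Hence
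  $F'$ contains every run of $F$, and comparing sizes again gives
  $F'=F$.  So $M$ and $N$ have the same cyclic flats, with the same
  ranks, and $N=M$.

  \emph{(4) implies (5).}  Assume that there is a mixed pair
  $Q_a,P_c$, and choose one with $|a-c|$ least.  Let $x=\min(a,c)$ and
  $y=\max(a,c)+1$.  By ($*$) and minimality, for $t\in[x,y-1]$, the
  point $Q_t$ is an upper corner only if $t=a$, and $P_t$ is a lower
  corner only if $t=c$.  Lemma \ref{lem:runs} gives $[a]\in\Z_x-\Z_y$
  and $[c+1,n]\in\Z_y-\Z_x$.  For any $X\in\Z_x-\Z_y$, some
  $t\in[x,y-1]$ has $t\in X$ and $t+1\notin X$, so by Lemma
  \ref{lem:corner}, every basis that is tight on $X$ passes through
  $Q_a$.  Likewise, for any $Y\in\Z_y-\Z_x$, every basis that is tight
  on $Y$ passes through $P_c$.  No path contains two incomparable
  points, so $(X,Y)$ is not modular by Lemma \ref{lem:modular}.  Thus,
  $x$ can bump $y$.

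  \emph{(5) implies (1).}  With no mixed pair, the corners form a
  chain, so some path $B$ passes through all of them.  The upper
  corners divide $Q$ into pieces that go north and then east, so $B$
  never goes above $Q$.  Likewise, $B$ never goes below $P$, so it is
  a basis.  Let $F\in\Z(M)$ and let $C$ be a basis that is tight on
  $F$.  For each run $[c+1,a]$ of $F$, both $B$ and $C$ pass through
  $P_c$ and $Q_a$, so they meet the run in the same number of
  elements.  Hence $|B\cap F|=|C\cap F|=r(F)$, and Lemma
  \ref{lem:fund} applies.
\end{proof}

Theorems 4.3 and 4.5 of \cite{bump} are phrased using one more
condition: in each component, every initial connected flat forms a
modular pair with every final connected flat.  For a connected
diagram, these flats are the sets $[a]$ and $[c+1,n]$ in part (1) of
Lemma \ref{lem:runs}, so that condition follows from (2).  It implies
(5) by Lemma \ref{lem:modular}, since a basis that is tight on both
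sets passes through $Q_a$ and $P_c$.  As (5) can be checked one
component at a time, the condition is equivalent to the five above for
every lattice path matroid.

\section{Enumeration of diagrams with no mixed pair}\label{sec:counting}

The chain of corners also gives a quick derivation of the following
count from \cite[Theorem 5.4]{bump}.  The proof there encodes diagrams
by words, using a recursion from \cite{rook}, and then cuts the
diagrams into thick pieces.

\begin{thm}\label{thm:count}
  For $n\geq2$, exactly $(3^{n-2}+1)/2$ connected matroids $M[P,Q]$ on
  $[n]$ satisfy the conditions in Theorem \ref{thm:main}.
\end{thm}

\begin{proof}
  In a connected diagram, $Q$ starts north and ends east, and $P$ does
  the opposite.  Consider any two paths to $(m,r)$ that start and end
  in this way.  Each is determined by its corners, which can be any
  sequence of interior lattice points of the $m\times r$ rectangle
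  that increases strictly in both coordinates.

  These paths fail to bound a connected diagram exactly when $Q_t$ is
  (weakly) southeast of $P_t$ for some $t\in[n-1]$.  This happens if
  and only if some upper corner is southeast of some lower corner.
  Indeed, if $Q_a$ is southeast of $P_c$, then it is southeast of
  $P_a$.  Conversely, if $Q_t$ is southeast of $P_t$, then both points
  are interior, so we reach an upper corner by moving south or east
  along $Q$ from $Q_t$, and a lower corner by moving north or west
  along $P$ from $P_t$.

  Thus, a connected diagram with no mixed pair amounts to a sequence
  of points $(0,0),v_1,\ldots,v_k,(m,r)$, where $k\geq0$ and each
  $v_i$ is labeled upper or lower, in which the difference of
  consecutive points is at least
  \begin{itemize}
  \item $(1,0)$ when a lower corner follows an upper corner,
  \item $(0,1)$ when an upper corner follows a lower corner, and
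  \item $(1,1)$ otherwise.
  \end{itemize}
  Non-consecutive points impose no further conditions, since any two
  consecutive differences add up to at least $(1,1)$.  Give a
  difference $(i,j)$ the weight $z^{i+j}$.  Each of the first two
  types has generating function $w=z/(1-z)^2$, and the third has
  $u=z^2/(1-z)^2$.  There are two choices for the label of $v_1$, and
  each later label repeats or changes the previous one.  So the
  generating function that we seek is
  \[
    u+\frac{2u^2}{1-u-w}=\frac{z^2(1-2z)}{(1-z)(1-3z)}
    =\sum_{n\geq2}\frac{3^{n-2}+1}{2}\,z^n.\qedhere
  \]
\end{proof}

The total number of connected diagrams with $n$ steps is
$\frac1n\binom{2n-2}{n-1}$ \cite[Section 4]{lpm}, which has order
$4^n/n^{3/2}$.  We thus recover the conclusion of \cite{bump} that the
proportion of them whose matroids are configuration unique tends to
zero.

\end{document}
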